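\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem \ref{baer}}
\newtheorem*{theoremB}{Theorem \ref{equiv}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\km}{\mathcal{K}_{\mathcal{M}}}
\newcommand{\lem}{\leq_{\mathcal{M}}}

\title[Relative injective modules and superstability]{Relative injective modules and superstability without independence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be the class of embeddings, of $RD$-embeddings or of pure embeddings, and let $K$ be a class of $R$-modules closed under direct sums, $\M$-submodules and $\M$-epimorphic images. Mazari-Armida and Rosick\'y proved that relative injectivity in $K$ can be tested on modules of cardinality at most $\operatorname{card}(R)+\aleph_0$, and that $K$ is superstable exactly when its relative injectives are closed under direct sums.

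We give short self-contained proofs of both theorems, treating the three classes of embeddings at once. The only result taken from model theory is the downward L\"owenheim--Skolem theorem. Independence relations, Galois types, saturated models and the Schr\"oder--Bernstein theorem for relative injectives are not needed.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnotetext{AMS 2020 Subject Classification: Primary: 03C48, 16D50. Secondary: 03C45, 03C60.}}

\tableofcontents

\section{Introduction}

Baer's Criterion \cite{baer} is proved by extending a homomorphism across one cyclic submodule at a time. The obstacle to doing the same for pure injectivity is that a sum of two pure submodules need not be pure \cite[2.5]{lprv}. Nevertheless, Mazari-Armida and Rosick\'y \cite{mr} found a criterion of this kind in a wide setting and used it to describe superstability algebraically. The aim of this paper is to give elementary proofs of their two main theorems.

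The setting is as follows. The class $\M$ consists of all embeddings, all $RD$-embeddings or all pure embeddings of $R$-modules. The class of modules $K \neq \{0\}$ is closed under direct sums, $\M$-submodules and $\M$-epimorphic images. A module $E \in K$ is \emph{$\km$-injective} if homomorphisms into $E$ extend along $\M$-embeddings between members of $K$. The first result is \cite[Theorem 4.8]{mr}.

\begin{theoremA}
A module $E \in K$ is $\km$-injective if and only if homomorphisms into $E$ extend along $\M$-embeddings between members of $K$ of cardinality at most $\operatorname{card}(R)+\aleph_0$.
\end{theoremA}

The case of pure injective modules is due to \v{S}aroch and Trlifaj \cite[1.3]{satr}. The general proof in \cite{mr} constructs a stable independence relation with the finite witness property, resolves an embedding into a chain of independent squares, and then argues by induction on cardinality. We replace these steps by one observation: if $A$ is an $\M$-submodule of $B$ and $(C, A \cap C)$ is an elementary substructure of the pair $(B,A)$, then $A+C$ is again an $\M$-submodule of $B$. Baer's own argument then works, with $C$ in place of a cyclic submodule.

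This observation belongs to a known circle of ideas. Filtrations by pure submodules with small factors appear in \cite{bee}, and the role of effective unions in Baer's argument was isolated by Barr \cite{barr}. Elementary submodels of the set-theoretic universe are used by Cox \cite{cox1, cox2} to study deconstructibility and stability, and by Cox, Kamsma and Rosick\'y \cite{ckr} to characterize cellular generation through effective squares. Lemma \ref{filt} is a concrete first-order instance of that method.

The second result is \cite[Theorem 5.11]{mr}. The pair $(K,\M)$ is called \emph{noetherian} if the $\km$-injectives are closed under direct sums. The abstract elementary class $\km=(K,\lem)$ is called \emph{superstable} if it has exactly one limit model, up to isomorphism, in each sufficiently large cardinal.

\begin{theoremB}
The following are equivalent.
\begin{enumerate}
\item $(K,\M)$ is noetherian.
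\item $\km$ is superstable.
\end{enumerate}
\end{theoremB}

The first equivalences of this type are due to Mazari-Armida \cite{maz}. The proof in \cite{mr} obtains stability from the independence relation and obtains $\km$-injectives from saturated models. It then propagates stability by a second induction on cardinals, and gets uniqueness from a Schr\"oder--Bernstein theorem. That theorem was later proved without the noetherian assumption by Zhang \cite{zhang}.

We construct the limit models explicitly instead. The main tool is the construction from the horseshoe lemma, which turns embeddings of $A$ and of $B/A$ into an embedding of $B$ (Lemma \ref{horse}). It needs no injectivity of $A$, so it supplies both universal modules and universal extensions. In the noetherian case it shows that, for a single module $W$, the direct sum $W^{(\lambda)}$ is universal in every large cardinal $\lambda$. Uniqueness of limit models then comes from the Eilenberg swindle. From \cite{mr} we keep the splitting of chains of $\km$-injectives into direct sums, and the idea of comparing a direct sum with a long limit model.

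Section 2 fixes the framework and proves the two standard closure properties that we need. Section 3 proves the Baer-like criterion and deduces that there are enough $\km$-injectives. Section 4 proves the equivalence. No result of \cite{mr} is assumed.

\section{Basic results and preliminaries}

\subsection{Main framework}
Throughout, $R$ is a ring with unity, modules are left $R$-modules, and
\[ \kappa=\operatorname{card}(R)+\aleph_0 .\]
We write $\|A\|$ for the cardinality of $A$ and call $A$ \emph{small} if $\|A\|\leq\kappa$. The direct sum of $I$ copies of $A$ is denoted by $A^{(I)}$.

For an $m\times n$ matrix $H$ over $R$, let $HA=\{Hx : x\in A^n\}$. In formulas involving $H$, lowercase letters denote tuples of the appropriate length, and $a\in A$ means that every entry of $a$ lies in $A$. Homomorphisms act on tuples entrywise and commute with $H$.

Let $\Ss$ be the set $\{(0)\}$, the set of all $1\times1$ matrices, or the set of all finite matrices over $R$. A homomorphism $f:A\to B$ is an \emph{$\M$-embedding} if
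\[ f(a)\in HB \implies a\in HA \qquad \text{for all } H\in\Ss \text{ and } a\in A. \tag{$*$} \]
The matrix $(0)$ forces $f$ to be one-to-one. The three choices of $\Ss$ give the embeddings, the $RD$-embeddings and the pure embeddings, respectively. We write $A\lem B$, and say that $A$ is an \emph{$\M$-submodule} of $B$, if the inclusion is an $\M$-embedding.

The following properties are immediate from $(*)$ and the finiteness of tuples. We use them without further mention.
\begin{itemize}
\item Split embeddings are $\M$-embeddings, and so are compositions and direct sums of $\M$-embeddings.
\item If $g\circ f$ is an $\M$-embedding, then so is $f$.
\item The union of a chain of $\M$-embeddings into a fixed module is an $\M$-embedding.
\item Every term of a $\lem$-increasing chain is an $\M$-submodule of the union.
\end{itemize}

\begin{hypothesis}\label{hyp}
$K$ is a class of modules which contains a nonzero module and is closed under isomorphisms and direct sums. Moreover, if $A\lem B\in K$, then $A\in K$ and $B/A\in K$.
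\end{hypothesis}

This is \cite[Hypothesis 2.1]{mr}, and it is in force for the rest of the paper. The exclusion of $K=\{0\}$ is tacit in \cite{mr}. It is needed for Theorem \ref{equiv}, since that class has no limit models. The next proposition is standard (compare \cite[2.6, 2.7]{mr}).

\begin{prop}\label{closure}\
\begin{enumerate}
\item The union of a chain of modules in $K$ belongs to $K$.
\item Let $A\lem B\in K$, $M\in K$, and let $g:A\to M$ be a homomorphism. Then there is $P\in K$ such that $M\lem P$, $\|P\|\leq\|B\oplus M\|$, and $g$ extends to a homomorphism $B\to P$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) It suffices to show that the kernel $N$ of the summation map $\pi:\bigoplus_i M_i\to\bigcup_i M_i$ is an $\M$-submodule. Suppose $Hx\in N$. The tuple $\pi(x)$ lies in some $M_j$; let $y$ be its copy in the $j$th summand. Then $x-y\in N$. Also $Hy=0$, since $H\pi(x)=0$. Hence $Hx=H(x-y)\in HN$.

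(2) The map $A\to B\oplus M$ given by $a\mapsto(a,-g(a))$ is an $\M$-embedding, because its first component is one. So its cokernel $P$ is in $K$. Suppose that $(0,m')$ and $H(b,m)$ have the same image in $P$. Then $Hb=a$ and $m'=Hm+g(a)$ for some $a\in A$. As $A\lem B$, we have $a=Ha'$ with $a'\in A$, and so $m'=H(m+g(a'))\in HM$. Thus $M\to P$ is an $\M$-embedding, which we regard as an inclusion. The canonical map $B\to P$ extends $g$.
\end{proof}

\subsection{Abstract elementary classes}
An elementary submodule is an $\M$-submodule. Hence the downward L\"owenheim--Skolem theorem and the properties above show that $\km=(K,\lem)$ is an abstract elementary class. We need only a few definitions from that subject. Limit models go back to \cite{kosh}, and the definition of superstability is the one used in \cite{mr}.

\begin{defin}
Let $\lambda\geq\kappa$ be a cardinal and let $K_{\leq\lambda}=\{A\in K:\|A\|\leq\lambda\}$. Let $M,N\in K$ have cardinality $\lambda$.
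\begin{enumerate}
\item $M$ is \emph{universal in $K_{\leq\lambda}$} if every member of $K_{\leq\lambda}$ has an $\M$-embedding into $M$.
\item $M$ is \emph{universal over $N$} if $N\lem M$ and, whenever $N\lem B\in K_{\leq\lambda}$, some $\M$-embedding $B\to M$ is the identity on $N$.
\item $M$ is a \emph{$\lambda$-limit model} if $M=\bigcup_{i<\alpha}M_i$, where $\alpha<\lambda^+$ is a limit ordinal and $\{M_i:i<\alpha\}$ is a continuous chain of members of $K$ of cardinality $\lambda$ with each $M_{i+1}$ universal over $M_i$.
\end{enumerate}
$\km$ is \emph{superstable} if, for all sufficiently large $\lambda$, there is a $\lambda$-limit model and any two $\lambda$-limit models are isomorphic.
\end{defin}

\begin{remark}\label{lim-univ}
Every $\lambda$-limit model is universal in $K_{\leq\lambda}$. Indeed, for $A\in K_{\leq\lambda}$ the extension $M_0\oplus A$ of $M_0$ has an $\M$-embedding into $M_1$.
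\end{remark}

\section{Baer-like criterion for relative injective modules}

\subsection{Basic notions}

\begin{defin}
$E\in K$ is \emph{$\km$-injective} if, whenever $A\lem B\in K$, every homomorphism $A\to E$ extends to $B$.
\end{defin}

Finite direct sums and direct summands of $\km$-injectives are clearly $\km$-injective. If $E$ is $\km$-injective and $E\lem B\in K$, then extending the identity of $E$ shows that $E$ is a direct summand of $B$.

\subsection{Baer-like criterion}
Both main theorems rest on the following filtration.

\begin{lemma}\label{filt}
Let $A\lem B$ and $\|B\|\leq\lambda$. There are a continuous increasing chain $\{A_i:i\leq\lambda\}$ of $\M$-submodules of $B$ and small modules $\{C_i:i<\lambda\}$ such that $A_0=A$, $A_\lambda=B$, and
\[ A_{i+1}=A_i+C_i,\qquad A_i\cap C_i\lem C_i\lem B \qquad\text{for all } i<\lambda. \]
\end{lemma}
\begin{proof}
Write $B=\{b_i:i<\lambda\}$. Start with $A_0=A$ and take unions at limits. Given $A_i\lem B$, view $A_i$ as a unary predicate on the module $B$. The language has cardinality $\kappa$, so by the downward L\"owenheim--Skolem theorem there is a small $C_i$ with $b_i\in C_i$ and $(C_i,A_i\cap C_i)\preceq(B,A_i)$. In particular, for $H\in\Ss$ and $c\in C_i$, each of the conditions
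\[ \text{(i)}\ \ Hx=c, \qquad \text{(ii)}\ \ Hx=c \text{ and } x\in A_i, \qquad \text{(iii)}\ \ Hx-c\in A_i \]
has a solution $x$ in $C_i$ if it has one in $B$.

By (i), $C_i\lem B$. By (ii), $A_i\cap C_i\lem A_i\lem B$, and therefore $A_i\cap C_i\lem C_i$. It remains to check that $A_i+C_i\lem B$. Suppose $Hx=a+c$ with $x\in B$, $a\in A_i$ and $c\in C_i$. By (iii) there is $y\in C_i$ with $Hy-c\in A_i$. Then $H(x-y)=a-(Hy-c)$ lies in $A_i$, so it equals $Hz$ for some $z\in A_i$. Thus $a+c=H(z+y)\in H(A_i+C_i)$.
\end{proof}

\begin{theorem}\label{baer}
A module $E\in K$ is $\km$-injective if and only if, whenever $A\lem B\in K$ and $\|B\|\leq\operatorname{card}(R)+\aleph_0$, every homomorphism $A\to E$ extends to $B$.
\end{theorem}
\begin{proof}
Only sufficiency needs proof. Let $A\lem B\in K$ be arbitrary and let $g_0:A\to E$ be a homomorphism. Take $A_i$ and $C_i$ from Lemma \ref{filt}. We define an increasing chain of homomorphisms $g_i:A_i\to E$, taking unions at limits. Given $g_i$, note that $A_i\cap C_i\lem C_i\in K$ and that $C_i$ is small. So some $h:C_i\to E$ agrees with $g_i$ on $A_i\cap C_i$, and $g_{i+1}(a+c)=g_i(a)+h(c)$ is a well-defined extension of $g_i$ to $A_i+C_i$. The last map $g_\lambda$ extends $g_0$ to $B$.
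\end{proof}

\begin{remark}
This proof uses neither closure under direct sums nor closure under $\M$-epimorphic images. The criterion therefore holds in any class closed under isomorphisms and $\M$-submodules.
\end{remark}

\subsection{Enough injectives}
The next lemma is the classical small object argument.

\begin{lemma}\label{enough}
Let $\lambda$ be an infinite cardinal with $\lambda^\kappa=\lambda$. Every $M\in K_{\leq\lambda}$ is an $\M$-submodule of a $\km$-injective module in $K_{\leq\lambda}$.
\end{lemma}
\begin{proof}
Up to isomorphism there are at most $2^\kappa\cdot\lambda^\kappa=\lambda$ triples $(A_t,B_t,g_t)$ in which $A_t\lem B_t\in K$, $B_t$ is small, and $g_t:A_t\to M$ is a homomorphism. Apply Proposition \ref{closure}(2) to $\bigoplus_tA_t\lem\bigoplus_tB_t$ and the map $\sum_t g_t$. This gives $M\lem M'\in K_{\leq\lambda}$ such that every $g_t$ extends to a homomorphism $B_t\to M'$.

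Let $M_0=M$ and $M_{i+1}=M_i'$, and take unions at limits. As $\kappa^+\leq 2^\kappa\leq\lambda$, we have $M\lem M_{\kappa^+}\in K_{\leq\lambda}$. Any homomorphism from a small module to $M_{\kappa^+}$ has its image in some $M_i$ with $i<\kappa^+$, so the extensions required in Theorem \ref{baer} exist in $M_{i+1}$. Hence $M_{\kappa^+}$ is $\km$-injective.
\end{proof}

\section{Superstability and noetherian categories}

\begin{defin}
$(K,\M)$ is \emph{noetherian} if the class of $\km$-injective modules is closed under arbitrary direct sums.
\end{defin}

\subsection{Universal modules}
We begin with the horseshoe construction. The case $M=E$ of its second part is \cite[5.8]{mr}.

\begin{lemma}\label{horse}
Let $E$ be $\km$-injective.
\begin{enumerate}
\item Suppose $A\lem B\in K$ and there is an $\M$-embedding $q:B/A\to W$. Then every $\M$-embedding $f:A\to E$ extends to an $\M$-embedding $B\to E\oplus W$.
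\item If $M\lem E$, $\|M\|=\|E\|=\lambda$, and $U$ is universal in $K_{\leq\lambda}$, then $E\oplus U$ is universal over $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Extend $f$ to a homomorphism $h:B\to E$. The map $b\mapsto(h(b),q(b+A))$ extends $f$, and we verify $(*)$ for it. Suppose $(h(b),q(b+A))=H(e,w)$. Since $q$ is an $\M$-embedding, $b=a+Hb'$ for some $a\in A$ and $b'\in B$. Then $f(a)=H(e-h(b'))$. Since $f$ is an $\M$-embedding, $a\in HA$. Hence $b\in HB$.

(2) If $M\lem B\in K_{\leq\lambda}$, then $B/M\in K_{\leq\lambda}$ has an $\M$-embedding into $U$. Apply (1) to the inclusion of $M$ in $E$.
\end{proof}

\begin{lemma}\label{univ}
If $(K,\M)$ is noetherian and $\lambda\geq2^\kappa$, then some $\km$-injective module is universal in $K_{\leq\lambda}$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{enough} to the direct sum of a set of representatives of the small modules in $K$. We get a $\km$-injective $W$ with $\|W\|\leq2^\kappa$ into which every small member of $K$ has an $\M$-embedding. Since $K$ has a nonzero member, it has a nonzero small one, so $W\neq0$. Thus $W^{(\lambda)}$ has cardinality $\lambda$. By assumption, $W^{(i)}$ is $\km$-injective for every $i\leq\lambda$.

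Let $B\in K_{\leq\lambda}$ and apply Lemma \ref{filt} to $0\lem B$. Each factor $A_{i+1}/A_i$ is in $K$ and is small, being a quotient of $C_i$. So it has an $\M$-embedding into $W$. Starting from the zero map, using Lemma \ref{horse}(1) at successors and taking unions at limits, we obtain an increasing chain of $\M$-embeddings $A_i\to W^{(i)}$ for $i\leq\lambda$. The last one maps $B$ into $W^{(\lambda)}$.
\end{proof}

\subsection{Main equivalence}

\begin{theorem}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item $(K,\M)$ is noetherian.
\item $\km$ is superstable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): Let $\lambda\geq2^\kappa$, and let $U$ be the module given by Lemma \ref{univ}. By Lemma \ref{horse}(2), the chain $U\lem U^{(2)}\lem U^{(3)}\lem\cdots$ shows that $U^{(\omega)}$ is a $\lambda$-limit model. We turn to uniqueness.

\underline{Claim}: Every $\lambda$-limit model $M$ is $\km$-injective.

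\underline{Proof of Claim}: Let $\{M_i:i<\alpha\}$ be a chain witnessing that $M$ is a $\lambda$-limit model. Each $M_i$ is an $\M$-submodule of a copy of $U$. Since $M_{i+1}$ is universal over $M_i$, we can choose this copy $U_i$ so that $M_i\lem U_i\lem M_{i+1}$. Let $V_0=0$ and $V_i=\bigcup_{j<i}U_j$ for $0<i\leq\alpha$. This is a continuous chain of $\M$-submodules of $M$ with $V_{i+1}=U_i$ and $V_\alpha=M$.

We choose $\km$-injective modules $D_j$ recursively so that $V_i=\bigoplus_{j<i}D_j$ for all $i\leq\alpha$. The equality passes to limits by continuity. If it holds at $i<\alpha$, then $V_i$ is $\km$-injective by (1). So $U_i=V_i\oplus D_i$ for some $D_i$, which is $\km$-injective as a summand of $U_i$. Finally, $M=V_\alpha$ is $\km$-injective by (1). $\dagger_{\text{Claim}}$

Now let $M$ and $N$ be $\lambda$-limit models. By the Claim and (1), $N^{(\omega)}$ is $\km$-injective. It has cardinality $\lambda$, so Remark \ref{lim-univ} gives $M\cong N^{(\omega)}\oplus X$ for some $X$. As $N\oplus N^{(\omega)}\cong N^{(\omega)}$, it follows that $M\cong N\oplus M$. By symmetry, $N\cong M\oplus N$. Hence $M\cong N$.

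(2) $\Rightarrow$ (1): Let $\{E_j:j\in J\}$ be a family of $\km$-injective modules. Choose an infinite $\lambda=\lambda^\kappa$ so large that $|J|\leq\lambda$, each $E_j$ is in $K_{\leq\lambda}$, and there is exactly one $\lambda$-limit model up to isomorphism. By Lemma \ref{enough}, this limit model is an $\M$-submodule of a $\km$-injective $U$ of cardinality $\lambda$. By Remark \ref{lim-univ}, $U$ is universal in $K_{\leq\lambda}$. In particular, each $E_j$ is isomorphic to a direct summand of $U$. So $\bigoplus_{j\in J}E_j$ is isomorphic to a direct summand of $U^{(\lambda)}$, and it suffices to show that $U^{(\lambda)}$ is $\km$-injective.

Define a continuous chain $\{M_i:i\leq\lambda\}$ of members of $K$ of cardinality $\lambda$ by
\[ M_0=U,\qquad M_{i+1}=N_i\oplus U. \]
Here $N_i=M_i$ if $M_i$ is $\km$-injective. Otherwise $N_i$ is a $\km$-injective module of cardinality $\lambda$ with $M_i\lem N_i$, which exists by Lemma \ref{enough}. Each $M_{i+1}$ is $\km$-injective, and it is universal over $M_i$ by Lemma \ref{horse}(2). Thus $M_\delta$ is a $\lambda$-limit model for every limit ordinal $\delta\leq\lambda$. By uniqueness, all these $M_\delta$ are isomorphic to $M_{\kappa^+}$.

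A homomorphism from a small module to $M_{\kappa^+}$ has its image in one of the $\km$-injective modules $M_{i+1}$ with $i<\kappa^+$. So $M_{\kappa^+}$ is $\km$-injective by Theorem \ref{baer}. Consequently every $M_i$ is $\km$-injective, and $N_i=M_i$ at every step. Therefore $U^{(\lambda)}\cong M_\lambda$ is $\km$-injective.
\end{proof}

\begin{remark}
In the noetherian case we have shown existence and uniqueness of $\lambda$-limit models for all $\lambda\geq2^\kappa$. The proof in \cite{mr} starts the tail at the least $\mu>\kappa$ for which there is a $\mu$-limit model, and our argument gives that bound as well.

Indeed, let $\{M_i:i<\alpha\}$ witness a $\mu$-limit model. Any $M\in K_{\leq\mu}$ can be identified with an $\M$-submodule of $M_1$. By Proposition \ref{closure}(2) and the universality of $M_2$ over $M_1$, the module $M_2$ can then serve as $M'$ in the proof of Lemma \ref{enough}. Since $\kappa^+\leq\mu$, the conclusion of that lemma holds for $\mu$. In Lemma \ref{univ} we may now take for $W$ a $\km$-injective extension of the $\mu$-limit model with $\|W\|=\mu$, and the rest of the proof works for every $\lambda\geq\mu$.
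\end{remark}

\end{document}
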